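# A short proof of the Avilés–Brech theorem, without regularity of the continuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming that the continuum $\mathfrak c$ is regular, Avilés and Brech proved that there is a unique tightly $\sigma$-filtered Boolean algebra of size $\mathfrak c$ with a certain extension property, and likewise for Banach spaces. We give one short, self-contained proof of both theorems. The idea is to test push-outs with ultrafilters or functionals, which can be glued along a filtration by a simple recursion. The proof does not use the regularity of $\mathfrak c$, so it also answers Problem 1 of their paper.

## 1. Introduction

### The theorem

We treat two categories at once. A *structure* is either a Boolean algebra with $0\ne1$ or a Banach space over a fixed field, $\mathbb R$ or $\mathbb C$. We use the following dictionary.

| | Boolean algebras | Banach spaces |
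|---|---|---|
| substructure | subalgebra | closed subspace |
| morphism | homomorphism | linear operator of norm $\le1$ |
| embedding | injective homomorphism | linear isometric embedding |
| size | cardinality | density character |
| small | countable | separable |
| point of $A$ | homomorphism $A\to\{0,1\}$ | functional on $A$ of norm $\le1$ |

An isomorphism is a surjective embedding, and $\langle H\rangle$ is the substructure generated by $H$. For infinite $\mu$, a structure has size at most $\mu$ exactly when it is generated by at most $\mu$ elements.

Let $R$ be a substructure of both $A$ and $S$. The *push-out* $A\sqcup_RS$ is the free product of $A$ and $S$ modulo the ideal generated by $\{r\otimes\neg r:r\in R\}$, or the space $(A\oplus_1S)/\{(r,-r):r\in R\}$, respectively. It is generated by the images of $A$ and $S$. Morphisms from it correspond to pairs of morphisms from $A$ and $S$ that agree on $R$. For substructures $A,S$ of $C$, we write $C=A\sqcup_RS$ if the canonical morphism $A\sqcup_RS\to C$ is an isomorphism. (The equivalent elementwise definition used in [2] is discussed in Section 6.)

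An extension $A\subseteq C$ is a *posex* if $C=A\sqcup_RS$ for some small $R$ and $S$. A structure $B$ is *tightly $\sigma$-filtered* if it has an increasing chain of substructures $(B_\alpha)_{\alpha\le\lambda}$ such that:

- $B_0=\langle\emptyset\rangle$ and $B_\lambda=B$;
- each $B_\alpha\subseteq B_{\alpha+1}$ is a posex;
- $B_\alpha=\langle\bigcup_{\beta<\alpha}B_\beta\rangle$ for every limit $\alpha$.

**Theorem (ZFC).** *In each of the two categories there is, up to isomorphism, exactly one structure $B$ such that:*

1. *$B$ has size $\mathfrak c$;*
2. *$B$ is tightly $\sigma$-filtered;*
3. *if $A\subseteq C$ is a posex and $A$ has size less than $\mathfrak c$, then every embedding $A\to B$ extends to an embedding $C\to B$.*

### Previous proofs

For regular $\mathfrak c$, this is the main result of Avilés and Brech [2, Theorems 4 and 16]. They treat the two categories separately. In each they develop a calculus of push-outs and posexes and then use an *additive $\sigma$-skeleton*. For Boolean algebras the skeleton comes from a theorem of Geschke [6]. For Banach spaces it is obtained by two nested transfinite inductions with norm estimates [2, Lemma 20].

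Rosický [11] gave a unified proof in locally presentable categories, again for regular cardinals. It rests on the fat small object argument [10], on further properties extracted from the proof of that argument, and on a cancellation lemma for push-outs.

Both existence proofs use regularity to place a substructure of size less than $\mathfrak c$ inside a proper stage of the filtration. Problem 1 of [2] asks whether the theorem holds for singular $\mathfrak c$. I know of no earlier answer, and the theorem is still quoted with the regularity hypothesis in [4, Theorem 2.4].

### What is new

The main simplification is the proof of Lemma 2, a single recursion on points that works in both categories and involves no computation. It replaces the skeleton theorems and the fat small object argument. Existence and uniqueness both follow directly from it, with no calculus of posexes. The back-and-forth is one recursion, rather than the two nested ones of [2, 11]. The only outside results used are the ultrafilter theorem and the Hahn–Banach theorem. Existence for singular $\mathfrak c$ requires no extra work.

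Several ingredients are borrowed.

- Saturated sets of indices are taken from [2]. The idea goes back, through [6], to the work of Haydon [8] and Ščepin.
- The Boolean case of Lemma 2 is essentially [3, Lemma 4], proved there by an induction on Boolean normal forms.
- The duality between push-outs and pull-backs is noted in [2, Section 4], but is not used there to prove the main theorems.
- Construction by iterated push-outs is as in [1, 2, 5].
- For push-outs as an independence relation, see [9]. Our use of many repeated copies is analogous to the construction of saturated models of stable theories [7].

## 2. Points detect push-outs

We use three standard facts.

**(a)** Every point of a substructure extends to a point of the whole structure. For each $x\neq0$, some point takes the value $1$ (respectively $\|x\|$) at $x$. This is the ultrafilter theorem (respectively the Hahn–Banach theorem).

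**(b)** Morphisms that agree on $H$ agree on $\langle H\rangle$. A chain of morphisms, each extending the earlier ones, has a common extension to the substructure generated by their domains. This extension is an embedding if they all are.

**(c)** Each element of $\langle H\rangle$ lies in $\langle H_0\rangle$ for some countable $H_0\subseteq H$.

The second sentence of (a) gives a fourth.

**(d)** A morphism $\varphi:P\to C$ is an embedding if every point of $P$ has the form $h\circ\varphi$ for some point $h$ of $C$.

For example, by (a) every point of $A$ agrees on $R$ with some point of $S$, so it factors through $A\sqcup_RS$. Hence $A$, and likewise $S$, embeds in $A\sqcup_RS$. We regard both as substructures of it.

Let $A,S$ be substructures of $B$, and let $R$ be a substructure of both. Say that $A$ and $S$ are *independent over $R$* if any point of $A$ and any point of $S$ that agree on $R$ have a common extension to a point of $B$.

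**Lemma 1.** *If $A$ and $S$ are independent over $R$, then $\langle A\cup S\rangle=A\sqcup_RS$.*

*Proof.* Let $\varphi:A\sqcup_RS\to B$ be the canonical morphism. A point $t$ of $A\sqcup_RS$ restricts to points of $A$ and $S$ that agree on $R$. If $h$ is a common extension of these to $B$, then $t=h\circ\varphi$ by (b). So $\varphi$ is an embedding by (d), and its range is $\langle A\cup S\rangle$. ∎

## 3. Gluing points along a filtration

Let $B$ be tightly $\sigma$-filtered by $(B_\alpha)_{\alpha\le\lambda}$. Fix small $R_\alpha\subseteq S_\alpha$ with $B_{\alpha+1}=B_\alpha\sqcup_{R_\alpha}S_\alpha$. For $\Gamma\subseteq\lambda$ put
$$B[\Gamma]=\Big\langle\bigcup_{\alpha\in\Gamma}S_\alpha\Big\rangle .$$
In particular, $B[\alpha]=B_\alpha$ for each ordinal $\alpha\le\lambda$.

Call $\Gamma$ *saturated* if $R_\alpha\subseteq B[\Gamma\cap\alpha]$ for every $\alpha\in\Gamma$. Every ordinal $\alpha\le\lambda$ is saturated, and so is every union of saturated sets. Moreover:

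**(e)** Every set $H\subseteq B$ is contained in $B[\Gamma]$ for some saturated $\Gamma$ with $|\Gamma|\le|H|+\aleph_0$.

Indeed, (c) gives a set $\Gamma_0$ of at most this cardinality with $H\subseteq B[\Gamma_0]$. It also gives, for each $\alpha$, a countable $D_\alpha\subseteq\alpha$ with $R_\alpha\subseteq B[D_\alpha]$. Put $\Gamma_{n+1}=\Gamma_n\cup\bigcup_{\alpha\in\Gamma_n}D_\alpha$ and $\Gamma=\bigcup_n\Gamma_n$.

**Lemma 2.** *If $\Gamma$ and $\Delta$ are saturated, then $B[\Gamma]$ and $B[\Delta]$ are independent over $B[\Gamma\cap\Delta]$.*

*Proof.* Let $p$ and $q$ be points of $B[\Gamma]$ and $B[\Delta]$ that agree on $B[\Gamma\cap\Delta]$. We build an increasing chain of points $h_\alpha$ of $B_\alpha$ such that $h_\alpha$ agrees with $p$ on $B[\Gamma\cap\alpha]$ and with $q$ on $B[\Delta\cap\alpha]$. Start with the unique point of $B_0$, and use (b) at limits. Given $h_\alpha$, proceed as follows.

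- If $\alpha\in\Gamma$, then $h_\alpha$ agrees with $p$ on $R_\alpha\subseteq B[\Gamma\cap\alpha]$. Let $h_{\alpha+1}$ be the common extension of $h_\alpha$ and $p|_{S_\alpha}$ to the push-out $B_{\alpha+1}$.
- If $\alpha\in\Delta$, do the same with $q$. The two instructions coincide when $\alpha\in\Gamma\cap\Delta$, because then $p=q$ on $S_\alpha$.
- Otherwise, extend $h_\alpha$ arbitrarily, using (a).

The required agreements persist by (b). Finally, $h_\lambda$ extends both $p$ and $q$. ∎

## 4. Existence

A *task* over a structure $E$ is a pair $R\subseteq S$ of small structures with $R$ a substructure of $E$. We identify $(R,S)$ with $(R,S')$ if some isomorphism $S\to S'$ fixes $R$ pointwise.

If $E$ has size at most $\mathfrak c$, there are at most $\mathfrak c$ tasks over it. Indeed, since $\mathfrak c^{\aleph_0}=\mathfrak c$, there are at most $\mathfrak c$ small substructures of $E$, at most $\mathfrak c$ small structures up to isomorphism, and at most $\mathfrak c$ embeddings between any two of them.

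Starting from $\langle\emptyset\rangle$, build a filtration in $\omega_1$ rounds of $\mathfrak c$ steps each. At the start of a round, list the tasks over the current structure in a sequence of length $\mathfrak c$, *each task occurring $\mathfrak c$ times*. Attach them in turn, putting $B_{\alpha+1}=B_\alpha\sqcup_RS$. At limits take unions, completed in the Banach case.

Every stage, including the final structure $B$, is generated by at most $\mathfrak c$ small substructures and so has size at most $\mathfrak c$. Clearly $B$ satisfies (2). By (c), every small substructure of $B$ is already present at the start of some round. Hence:

$$\text{every task over $B$ equals $(R_\alpha,S_\alpha)$ for $\mathfrak c$ many $\alpha$.}\tag{$*$}$$

**Proof of (3).** Identifying $A$ with its image, suppose that $A\subseteq B$ has size less than $\mathfrak c$ and that $C=A\sqcup_RS$ with $R,S$ small. Apply (e) to a set of generators of $A$ to get a saturated $\Gamma$ with $A\subseteq B[\Gamma]$ and $|\Gamma|<\mathfrak c$. By $(*)$, there is $\alpha\notin\Gamma$ with $(R_\alpha,S_\alpha)=(R,S)$.

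We claim that $A$ and $S_\alpha$ are independent over $R$. Let $p$ and $q$ be points of $A$ and $S_\alpha$ that agree on $R$. Extend $p$ to a point $\bar p$ of $B$. Let $\bar q$ be the common extension of $\bar p|_{B_\alpha}$ and $q$ to the push-out $B_{\alpha+1}$. Since $\alpha\notin\Gamma$, the points $\bar p$ and $\bar q$ agree on
$$B[\Gamma\cap(\alpha+1)]\subseteq B_\alpha .$$
Lemma 2, with $\Delta=\alpha+1$, gives a point of $B$ extending $\bar p|_{B[\Gamma]}$ and $\bar q$. It extends $p$ and $q$, which proves the claim.

By Lemma 1, $\langle A\cup S_\alpha\rangle=A\sqcup_RS_\alpha$. This substructure of $B$ is isomorphic to $C$ by an isomorphism fixing $A$, as required.

**Proof of (1).** Suppose that $B$ has size less than $\mathfrak c$. Apply the claim with $A=B$, $R=\langle\emptyset\rangle$, and any small $S$ having more than one point. Then $B$ and some copy $S_\alpha\subseteq B$ of $S$ are independent over $\langle\emptyset\rangle$. This is absurd, since a point $p$ of $B$ and a point $q\ne p|_{S_\alpha}$ of $S_\alpha$ have no common extension. ∎

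## 5. Uniqueness

In a structure $B$ with a fixed tight $\sigma$-filtration, call $B[\Gamma]$ a *block* if $\Gamma$ is saturated. Any union of blocks generates a block. Call a substructure *good* if it is generated by a block together with a countable set.

**Lemma 3.** *If $A\subseteq B$ is good and $x\in B$, then some block containing $x$ is a posex of $A$.*

*Proof.* Write $A=\langle B[\Gamma]\cup H\rangle$ with $\Gamma$ saturated and $H$ countable. By (e), choose a countable saturated $\Delta$ with $H\cup\{x\}\subseteq B[\Delta]$. Put
$$S=B[\Delta],\qquad R=\langle B[\Gamma\cap\Delta]\cup H\rangle\subseteq A\cap S .$$
Both are small.

Suppose that points $p$ of $A$ and $q$ of $S$ agree on $R$. Lemma 2 gives a point $h$ of $B$ extending $p|_{B[\Gamma]}$ and $q$. On $H$ we have $h=q=p$, so $h$ extends $p$ by (b). Thus $A$ and $S$ are independent over $R$. By Lemma 1, the block $B[\Gamma\cup\Delta]=\langle A\cup S\rangle$ equals $A\sqcup_RS$. ∎

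Now let $B$ and $B'$ both satisfy (1)–(3). Fix filtrations of them and generating sets $\{x_\eta:\eta<\mathfrak c\}$ and $\{x'_\eta:\eta<\mathfrak c\}$. We build an increasing chain of isomorphisms
$$f_\xi:A_\xi\to A'_\xi\qquad(\xi\le\mathfrak c)$$
between good substructures of $B$ and $B'$ of size at most $|\xi|+\aleph_0$. Let $f_0$ be the isomorphism between the two copies of $\langle\emptyset\rangle$.

*Even steps.* Let $\xi=2\eta<\mathfrak c$. By Lemma 3, choose a block $A_{\xi+1}$ that contains $x_\eta$ and is a posex of $A_\xi$. By (3) for $B'$, extend $f_\xi$ to an embedding $f_{\xi+1}:A_{\xi+1}\to B'$, and let $A'_{\xi+1}$ be its range. Only countably many generators have been added on each side. So $A'_{\xi+1}$ is good and the size bound is preserved.

*Odd steps.* For $\xi=2\eta+1<\mathfrak c$, do the same with $f_\xi^{-1}$ and $x'_\eta$, exchanging the roles of $B$ and $B'$.

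*Limit steps.* Let $f_\xi$ be the common extension of the earlier maps given by (b). Its domain is generated by the blocks of $B$ chosen at the earlier even steps. Its range is generated by the blocks of $B'$ chosen at the earlier odd steps. So both are blocks, and both have size at most $|\xi|$.

The domain of $f_{\mathfrak c}$ contains every $x_\eta$, and its range contains every $x'_\eta$. Hence $f_{\mathfrak c}$ is an isomorphism of $B$ onto $B'$. This completes the proof of the Theorem. ∎

## 6. Remarks

**The elementwise definition of push-out.** In [2], $C=\langle A\cup S\rangle$ is called the push-out of $A$ and $S$ over $R=A\cap S$ if the following holds for all $a\in A$ and $s\in S$.

- For Boolean algebras: if $a\wedge s=0$, then $a\le r$ and $s\le\neg r$ for some $r\in R$.
- For Banach spaces: $\|a+s\|=\inf_{r\in R}\big(\|a+r\|+\|s-r\|\big)$.

This is well known to be equivalent to the usual definition, and we include the check for completeness. For any common substructure $R$, either condition forces $R=A\cap S$: take $s=\neg a$ or $s=-a$. The Banach condition says exactly that the canonical map $A\sqcup_RS\to C$ is isometric.

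The Boolean condition says exactly that this map is injective. Indeed, every element of $A\sqcup_RS$ is a finite join of elements $a\wedge s$, and $a\wedge s$ vanishes there if and only if an $r$ as above exists. For the nontrivial direction, suppose there is no such $r$. Then the elements of $R$ above $a$, together with those above $s$, lie in one ultrafilter $U$ of $R$. Every member of $U$ meets both $a$ and $s$. So $U\cup\{a\}$ and $U\cup\{s\}$ extend to ultrafilters of $A$ and $S$. These define a point of $A\sqcup_RS$ with value $1$ at $a\wedge s$.

**Other cardinals.** Section 6 of [2] states a variant in which $\mathfrak c$ is replaced by a regular cardinal $\kappa=\kappa^{<\tau}$, and "small" means "of size less than $\tau$". Our proof gives this variant for every regular uncountable $\tau$ and every infinite $\kappa=\kappa^{<\tau}$, regular or not. We make no claim for singular $\tau$.

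To adapt the proof, replace "countable" by "of cardinality less than $\tau$" and use $\tau$ rounds of $\kappa$ steps in Section 4. Note that $\kappa\ge\tau$. The bounds $\mu+\aleph_0$ in (e) and in Section 5 become "less than $\tau$ if $\mu<\tau$, and at most $\mu$ otherwise". Nothing else changes.
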